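\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Db}{{\mathbf D^{\mathrm b}}}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\rN}{\mathrm N}
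\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Fullness of globally generated exceptional collections on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective threefold of Picard number~$\rho$ in characteristic zero.
We prove that a strong exceptional collection of length $2\rho+2$ on~$X$
formed by the structure sheaf and globally generated vector bundles is full.
This establishes Kuznetsov's fullness conjecture for such collections on all threefolds,
and $X$ is not assumed to have a full exceptional collection.
For an arbitrary strong collection of vector bundles of this length
we show that fullness is detected by the homomorphisms between the modules associated with points.
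\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the problem of deciding when an exceptional collection generates
the bounded derived category $\Db(X)$ of a smooth projective variety~$X$.
We work over an algebraically closed field~$\Bbbk$ of characteristic zero.

Recall that the {\sf numerical Grothendieck group} $\rN(X)$ is the quotient of $\mathrm{K}_0(X)$
by the kernel of the Euler form~$\chi$.
The classes of the members of an exceptional collection are linearly independent in~$\rN(X)$.
We say that the collection has {\sf maximal length} if its length is the rank of~$\rN(X)$.
For a threefold of Picard number~$\rho$ this rank is $2\rho+2$ by Riemann--Roch.

Kuznetsov conjectured~\cite[Conjecture~1.10]{Ku14} that in a category with a full exceptional collection
all exceptional collections of the same length are full.
This is true for del Pezzo surfaces~\cite{KO}.
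However, Krah~\cite{Kr} found a counterexample on a rational surface,
and its product with~$\bP^1$ is a counterexample in dimension three.
Krah's collection is not {\sf strong}, that is, it has nonzero higher $\Ext$-spaces.
In fact, it is shown to be non-full by the height criterion of~\cite{Ku15}, which makes use of them.
So one is led to the following form of the conjecture.

\begin{question}
\label{question:strong}
Is a strong exceptional collection of vector bundles of maximal length on a smooth projective threefold full?
\end{question}

The positive results known to us concern particular varieties, and mostly line bundles.
Borisov and Wang~\cite{BW} treat strong collections of line bundles on toric Fano stacks of Picard rank at most two.
Liu, Yang, and Yu~\cite{LYY} and Lee~\cite{Lee} prove fullness by classifying collections of line bundles,
respectively on three blowups of~$\bP^3$ and on toric Fano threefolds and fourfolds of Picard rank two.
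Bolognese and Fiorenza~\cite{BF} approach fullness on the quadric threefold through stability conditions.
Even for Fano threefolds it is not known whether phantom subcategories exist~\cite[Problem~21]{EHK}.

Our main result answers Question~\ref{question:strong} on every threefold and for bundles of any rank,
provided that the collection begins with the structure sheaf and is globally generated, as Beilinson's collection is.
Some first extensions may also be allowed.

\begin{theorem}
\label{theorem:main}
Let $X$ be a smooth projective threefold and let $E_1=\cO_X,E_2,\dots,E_n$
be an exceptional collection of maximal length consisting of globally generated vector bundles.
Assume that
\begin{equation}
\label{eq:main-hypothesis}
\Ext^{\ge 2}(E_i,E_j)=0
\qquad\text{and}\qquad
H^1(X,E_j)=0
\qquad\text{for all $i,j$},
\end{equation}
as is the case when the collection is strong.
Then the collection is full.
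\end{theorem}

\begin{example}
On a smooth projective toric threefold nef line bundles are globally generated,
and $2\rho+2$ is the number of maximal cones of the fan.
So every strong exceptional collection of this length formed by $\cO_X$ and nef line bundles is full.
\end{example}

\begin{example}
A variety with a full exceptional collection has $h^{p,q}=0$ for $p\ne q$.
Hence on a threefold with $b_3\ne0$ a strong exceptional collection formed by $\cO_X$
and globally generated bundles has length at most $2\rho+1$.
\end{example}

To describe what happens without global generation we introduce some notation.
Given a strong exceptional collection of vector bundles $E_1,\dots,E_n$, put
\begin{equation*}
T:=E_1\oplus\dots\oplus E_n,
\qquad
A:=\End(T),
\qquad
M_x:=\Hom(T,\cO_x).
\end{equation*}
We call the right $A$-module $M_x$ the {\sf point module} of $x\in X$.
When the collection is full, one has $\Hom_A(M_y,M_x)=\Hom(\cO_y,\cO_x)$.
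This is the basis of the descriptions of~$X$ as a moduli space of $A$-modules in~\cite{BP,Cr}.
On a threefold the implication can be reversed.

\begin{theorem}
\label{theorem:criterion-intro}
A strong exceptional collection of vector bundles of maximal length on a smooth projective threefold~$X$ is full
if and only if for a general point $x\in X$ one has
\begin{equation}
\label{eq:separation}
\End_A(M_x)=\Bbbk
\qquad\text{and}\qquad
\Hom_A(M_y,M_x)=0\quad\text{for all $y\in X\setminus\{x\}$.}
\end{equation}
\end{theorem}

Let $\theta$ be an integer-valued additive function on finite-dimensional $A$-modules.
Following King~\cite{Ki}, a module~$M$ is called {\sf $\theta$-stable}
if $\theta(M)=0$ and $\theta(N)>0$ for all submodules $0\ne N\subsetneq M$.
In the next statement the point modules are not required to be pairwise non-isomorphic.

\begin{theorem}
\label{theorem:stable}
A strong exceptional collection of vector bundles of maximal length on a smooth projective threefold is full
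if there is a function~$\theta$ for which all its point modules are $\theta$-stable.
\end{theorem}

\begin{corollary}
\label{corollary:graph}
Let $L_1,\dots,L_n$ be a strong exceptional collection of line bundles of maximal length on a smooth projective threefold.
Join $i<j$ by an edge whenever $L_j\otimes L_i^{-1}$ is globally generated.
If the resulting graph is connected, the collection is full.
\end{corollary}

The proofs have three steps.
In~\S\ref{section:generators} we show that a nonzero admissible subcategory with zero Euler form
has no generator with self-extensions in degrees at most one.
In~\S\ref{section:criterion} we use~\eqref{eq:separation} to produce such a generator in the orthogonal to the collection;
the resulting Theorem~\ref{theorem:criterion} is a more general version of Theorem~\ref{theorem:criterion-intro}.
In~\S\ref{section:separation} we prove, in any dimension, that a collection of maximal length
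cannot descend together with its morphisms along a non-birational map, and deduce~\eqref{eq:separation}.

Two known constructions enter the first step:
the t-structure generated by an object~\cite{AJS}
and Rickard's construction of objects dual to a set of simple ones~\cite[\S5]{Ri}.
Kuznetsov, Liu, and Perry~\cite{KLP} showed that several known phantoms carry bounded t-structures,
so a t-structure alone gives no contradiction.
What we use is that the heart has finite length.

\begin{remark}
We do not answer Question~\ref{question:strong} in full.
By Theorem~\ref{theorem:criterion-intro}, what remains is to decide whether~\eqref{eq:separation}
can fail when the point modules are not simultaneously stable.
The assumption $\dim X=3$ is used only in the estimate at the end of~\S\ref{subsection:fullness}.
\end{remark}

\section{Generators of numerically trivial subcategories}
\label{section:generators}

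In this section $X$ is a smooth projective variety of any dimension and $\cB\subset\Db(X)$ is an admissible subcategory.
We write $\Hom^i(F,F'):=\Hom(F,F'[i])$.
A {\sf generator} of~$\cB$ is an object that is not contained in a proper thick subcategory.

\subsection{Statement of the proposition}

Our aim is the following result.

\begin{proposition}
\label{proposition:generator}
Assume that the Euler form vanishes identically on~$\cB$ and that $\cB$ has a generator~$G$ with
\begin{equation}
\label{eq:amplitude}
\Hom^i(G,G)=0\qquad\text{for $i\ge2$.}
\end{equation}
Then $\cB=0$.
\end{proposition}

We use the following facts from~\cite[\S\S2--3]{BK}.
The category~$\cB$ has a Serre functor~$\bS_\cB$ and is {\sf saturated}:
a contravariant cohomological functor~$H$ from~$\cB$ to vector spaces is representable
as soon as $\sum_i\dim H(F[i])<\infty$ for all $F\in\cB$.
The same holds for the opposite category, which dualization identifies with another admissible subcategory of~$\Db(X)$.

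\subsection{Limits}

Saturatedness allows us to carry out certain infinite constructions without leaving~$\cB$.

\begin{lemma}
\label{lemma:limit}
Let $F_0\to F_1\to F_2\to\cdots$ be a sequence in~$\cB$ with transition morphisms $t_{k,l}\colon F_k\to F_l$.
Assume that $\bigoplus_i\varinjlim_k\Hom^i(G,F_k)$ is finite-dimensional for some generator~$G$ of~$\cB$.
Then there are an object $F_\infty\in\cB$ and compatible morphisms $u_k\colon F_k\to F_\infty$ inducing an isomorphism
\begin{equation}
\label{eq:limit}
\varinjlim\nolimits_k\Hom(-,F_k)\cong\Hom(-,F_\infty).
\end{equation}
Moreover, there are an index~$m$ and a morphism $v\colon F_\infty\to F_m$ such that
\begin{equation}
\label{eq:retraction}
u_m\circ v=\mathrm{id}
\qquad\text{and}\qquad
t_{m,l}\circ v\circ u_k=t_{k,l}\quad\text{for each~$k$ and all sufficiently large~$l$.}
\end{equation}
\end{lemma}

\begin{proof}
The left side of~\eqref{eq:limit} is a cohomological functor~$H$, since direct limits are exact.
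The objects~$F$ with $\sum_i\dim H(F[i])<\infty$ form a thick subcategory containing~$G$.
So $H$ is representable, and the Yoneda lemma gives the morphisms~$u_k$.

Choose $v\colon F_\infty\to F_m$ representing the identity of~$F_\infty$.
The morphisms $v\circ u_k$ and $\mathrm{id}_{F_k}$ have the same image~$u_k$ in $\Hom(F_k,F_\infty)$.
Hence they become equal at a finite stage of the limit.
\end{proof}

\subsection{A t-structure}

Fix a generator~$G$ satisfying~\eqref{eq:amplitude}.
Let $\cB^{\le0}$ consist of the direct summands of iterated extensions of the objects $G[j]$ with $j\ge0$, and put
\begin{equation*}
\cB^{>0}:=\{F\in\cB\mid \Hom^i(G,F)=0\text{ for all }i\le0\}.
\end{equation*}
By~\eqref{eq:amplitude} we have
\begin{equation}
\label{eq:aisle}
\Hom^i(G,F)=0\qquad\text{for $F\in\cB^{\le0}$ and $i\ge2$.}
\end{equation}

\begin{lemma}
\label{lemma:t-structure}
The subcategories $\cB^{\le0}$ and $\cB^{>0}$ define a bounded t-structure on~$\cB$.
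If $M$ lies in its heart, then $\Hom^i(G,M)=0$ for $i\notin\{0,1\}$.
\end{lemma}

\begin{proof}
By definition $\cB^{\le0}[1]\subset\cB^{\le0}$, $\cB^{>0}[-1]\subset\cB^{>0}$, and $\Hom(\cB^{\le0},\cB^{>0})=0$.
To construct the truncations of an object~$F_0$, define a sequence inductively by the distinguished triangles
\begin{equation*}
Z_k\to F_k\to F_{k+1},
\qquad
Z_k:=\bigoplus_{i\le0}\Hom^i(G,F_k)\otimes G[-i],
\end{equation*}
where the first arrow is the evaluation.
The map $\Hom^i(G,F_k)\to\Hom^i(G,F_{k+1})$ is zero for $i\le0$ by construction.
It is surjective for $i\ge1$, because $\Hom^{i+1}(G,Z_k)=0$ by~\eqref{eq:aisle}.
Thus Lemma~\ref{lemma:limit} applies, and $F_\infty\in\cB^{>0}$.

Increasing~$m$ in~\eqref{eq:retraction}, we may assume that $v\circ u_0=t_{0,m}$.
Consider the triangles
\begin{equation*}
F'\to F_0\xrightarrow{\ u_0\ }F_\infty
\qquad\text{and}\qquad
F'_m\to F_0\xrightarrow{\ t_{0,m}\ }F_m.
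\end{equation*}
The pairs $(\mathrm{id}_{F_0},v)$ and $(\mathrm{id}_{F_0},u_m)$ extend to morphisms between them.
The composition is the identity on $F_0$ and on~$F_\infty$, hence an automorphism of~$F'$.
So $F'$ is a direct summand of~$F'_m$.
By the octahedral axiom $F'_m$ is an iterated extension of $Z_0,\dots,Z_{m-1}$.
Therefore $F'\in\cB^{\le0}$, and we have a t-structure.

The objects that are bounded above form a thick subcategory containing~$G$, so all objects are.
All objects are bounded below since $\Hom^i(G,F)=0$ for $i\ll0$.
The last assertion follows from~\eqref{eq:aisle} and the definition of~$\cB^{>0}$.
\end{proof}

\begin{lemma}
\label{lemma:finite-length}
If the Euler form of~$\cB$ vanishes, every object of the heart has finite length.
\end{lemma}

\begin{proof}
For $M$ in the heart the equality $\chi(G,M)=0$ and Lemma~\ref{lemma:t-structure} give
\begin{equation*}
h(M):=\dim\Hom(G,M)=\dim\Hom^1(G,M).
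\end{equation*}
On the heart the functor $\Hom(G,-)$ is left exact and $\Hom^1(G,-)$ is right exact.
Hence
\begin{equation}
\label{eq:bound}
\sum\nolimits_i\dim\Hom^i(G,M')=2h(M')\le 2h(M)
\end{equation}
whenever $M'$ is a subobject or a quotient of~$M$.

Let $M_0\subset M_1\subset\cdots$ be subobjects of~$M$.
By~\eqref{eq:bound} we can apply Lemma~\ref{lemma:limit} to this sequence.
Composing the second equality in~\eqref{eq:retraction} with the embedding $M_l\to M$,
we see that each embedding $M_k\to M$ factors through~$M_m$.
So the chain stabilizes.

A descending chain of subobjects of~$M$ gives a chain of quotients,
which is an ascending chain of subobjects of~$M$ in the opposite category.
The object $\bS_\cB(G)$ is a generator, and
$\Hom^i(M',\bS_\cB(G))\cong\Hom^{-i}(G,M')^\vee$.
Thus~\eqref{eq:bound} allows us to repeat the argument in the opposite category, and this chain stabilizes too.
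\end{proof}

\subsection{An object with nonzero numerical class}

We now run Rickard's construction and observe that its result lies in~$\cB$.

\begin{proof}[Proof of Proposition~\textup{\ref{proposition:generator}}]
Assume that $\cB\ne0$.
Let $S_1,\dots,S_r$ be the pairwise non-isomorphic simple objects of the heart
that occur as composition factors of the cohomology objects of~$G$.
By Lemmas~\ref{lemma:t-structure} and~\ref{lemma:finite-length} their sum is a generator of~$\cB$; in particular, $r\ge1$.
Since $\Bbbk$ is algebraically closed,
\begin{equation}
\label{eq:simples}
\Hom^{<0}(S_a,S_b)=0,
\qquad
\dim\Hom(S_a,S_b)=\delta_{ab}.
\end{equation}
Put $I_0:=S_1$ and define a sequence by the evaluation triangles
\begin{equation*}
W_k\to I_k\to I_{k+1},
\qquad
W_k:=\bigoplus_{b=1}^r\ \bigoplus_{i>0}\Hom^i(S_b,I_k)\otimes S_b[-i].
\end{equation*}
By~\eqref{eq:simples} we have $\Hom^{\le0}(S_a,W_k)=0$,
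and $\Hom^1(S_a,W_k)\to\Hom^1(S_a,I_k)$ is an isomorphism.
So the map $\Hom^i(S_a,I_k)\to\Hom^i(S_a,I_{k+1})$ is an isomorphism for $i\le0$.
For $i>0$ it is zero by construction.
Lemma~\ref{lemma:limit} therefore gives an object $I_\infty\in\cB$ with
$\Hom(S_1,I_\infty)=\Bbbk$ and $\Hom^i(S_1,I_\infty)=0$ for $i\ne0$.
Thus $\chi(S_1,I_\infty)=1$, a contradiction.
\end{proof}

\section{The fullness criterion}
\label{section:criterion}

Here we prove Theorem~\ref{theorem:criterion-intro}.
In order to allow the first extensions in Theorem~\ref{theorem:main},
we work with a class of bundles that is wider than that of sums of strong collections.

\subsection{Statement of the theorem}

Let $T=T_1\oplus\dots\oplus T_n$ be a vector bundle on a smooth projective variety~$X$.
We say that $T$ is {\sf numerically tilting} if
\begin{enumerate}
\item $\Ext^{>0}(T,T)=0$;
\item the thick subcategory $\cA\subset\Db(X)$ generated by~$T$ is admissible;
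\item the classes of $T_1,\dots,T_n$ span $\rN(X)\otimes\bQ$.
\end{enumerate}
The sum of a strong exceptional collection of vector bundles of maximal length has these properties.
As before, we put $A=\End(T)$ and $M_x=\Hom(T,\cO_x)=(T|_x)^\vee$.

\begin{theorem}
\label{theorem:criterion}
A numerically tilting bundle on a smooth projective threefold~$X$ generates $\Db(X)$
if and only if~\eqref{eq:separation} holds for a general point $x\in X$.
\end{theorem}

The functor $\RHom(T,-)$ identifies $\cA$ with the category of perfect complexes of $A$-modules,
with inverse $-\otimes^{\mathbf L}_AT$; see~\cite{Bo}.
Let $\pi$ be the left adjoint of the embedding of $\cB:=\cA^\perp$.
For each $F\in\Db(X)$ there is a distinguished triangle
\begin{equation}
\label{eq:projection}
\RHom(T,F)\otimes^{\mathbf L}_AT\to F\to\pi(F).
\end{equation}
We are going to compute the two top cohomology sheaves of~$\pi(F)$ for a sufficiently ample line bundle~$F$.

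\subsection{A presentation of the diagonal}

Define a coherent sheaf~$\cQ$ on $X\times X$ by the exact sequence
\begin{equation}
\label{eq:q}
(T^\vee\boxtimes T)\otimes A\to T^\vee\boxtimes T\to\cQ\to0,
\qquad
(\lambda\boxtimes t)\otimes a\mapsto(\lambda\circ a)\boxtimes t-\lambda\boxtimes a(t).
\end{equation}
The pairing $T^\vee\boxtimes T\to\cO_\Delta$ factors through~$\cQ$ and gives an exact sequence
\begin{equation}
\label{eq:k}
0\to\cK\to\cQ\to\cO_\Delta\to0.
\end{equation}

\begin{lemma}
\label{lemma:kernel}
If~\eqref{eq:separation} holds for general~$x$, then $\cK$ vanishes on $X\times U$ for a dense open subset $U\subset X$.
\end{lemma}

\begin{proof}
Let $\cQ_x=T^\vee\otimes_AT|_x$ be the restriction of~$\cQ$ to $X\times\{x\}$.
For a closed subscheme $Z\subset X$ adjunction gives
\begin{equation}
\label{eq:q-hom}
\Hom(\cQ_x,\cO_Z)\cong\Hom_{A\otimes\cO_Z}(T^\vee|_Z,\ M_x\otimes\cO_Z).
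\end{equation}
In particular, the fiber of~$\cQ_x$ at~$y$ is dual to $\Hom_A(M_y,M_x)$.
So for general~$x$ the sheaf~$\cQ_x$ is the structure sheaf of a finite subscheme~$Z_x$ supported at~$x$.
We claim that $Z_x$ is reduced for general~$x$.

Trivialize~$T$ over a dense open subset $V\subset X$ and put $r=\rk T$.
The action of~$A$ on the point modules defines a morphism $\alpha\colon V\to\Hom_\Bbbk(A,\Mat_r)$.
Consider
\begin{equation*}
\psi\colon V\times\GL_r\to\Hom_\Bbbk(A,\Mat_r),
\qquad
(y,g)\mapsto g\,\alpha(y)\,g^{-1}.
\end{equation*}
By generic smoothness and $\GL_r$-equivariance, for general~$x$ the scheme-theoretic fiber of~$\psi$
through $(x,1)$ is smooth along $\{x\}\times\mathbb G_{\mathrm m}$, where $\mathbb G_{\mathrm m}$ is the group of scalars.
By~\eqref{eq:separation} this fiber has no other points.
So it equals $\{x\}\times\mathbb G_{\mathrm m}$ as a scheme.

Suppose that $Z_x$ contains a subscheme $Z\cong\Spec\Bbbk[\epsilon]/(\epsilon^2)$.
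By~\eqref{eq:q-hom} the surjection $\cQ_x\to\cO_Z$ gives a morphism $T^\vee|_Z\to M_x\otimes\cO_Z$ that is nonzero modulo~$\epsilon$.
It is an isomorphism, because $\End_A(M_x)=\Bbbk$.
Hence the embedding $Z\to V$ lifts to the above fiber of~$\psi$, which is impossible.
This proves the claim.

Thus $\cQ_x\to\cO_x$ is an isomorphism for general~$x$.
Since $\cO_\Delta$ is flat over the second factor, \eqref{eq:k} stays exact on $X\times\{x\}$.
So the restriction of~$\cK$ to this subvariety is zero, and we conclude by Nakayama's lemma.
\end{proof}

Fix a very ample line bundle $\cO(1)$ on~$X$.

\begin{corollary}
\label{corollary:projection}
Assume that~\eqref{eq:separation} holds for general~$x$.
Then for all sufficiently large~$m$ one has $\cH^q(\pi(\cO(m)))=0$ for $q\ge0$,
and $\cH^{-1}(\pi(\cO(m)))$ is a torsion sheaf.
\end{corollary}

\begin{proof}
For large~$m$ we have $\RHom(T,\cO(m))=\Hom(T,\cO(m))$.
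So the first term of~\eqref{eq:projection} for $F=\cO(m)$ is concentrated in nonpositive degrees,
and its cohomology sheaf in degree zero is $\Hom(T,\cO(m))\otimes_AT$.

Let $p_1$ and $p_2$ be the projections of $X\times X$.
By relative Serre vanishing, for large~$m$ the functor $p_{2*}(-\otimes p_1^*\cO(m))$
preserves the exactness of~\eqref{eq:q} and~\eqref{eq:k}.
Hence it takes $\cQ$ to $\Hom(T,\cO(m))\otimes_AT$, and we obtain an exact sequence
\begin{equation*}
0\to p_{2*}(\cK\otimes p_1^*\cO(m))\to\Hom(T,\cO(m))\otimes_AT\to\cO(m)\to0,
\end{equation*}
in which the surjection is the evaluation.
The first term is torsion by Lemma~\ref{lemma:kernel}.
The claim now follows from the long exact sequence of cohomology sheaves of~\eqref{eq:projection}.
\end{proof}

\subsection{Fullness}
\label{subsection:fullness}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:criterion}}]
If $T$ generates $\Db(X)$, then $\RHom(T,-)$ is fully faithful, and~\eqref{eq:separation} holds for every~$x$.

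Conversely, assume~\eqref{eq:separation} for general~$x$.
For $F\in\cB$ we have $\chi(T_i,F)=0$ for all~$i$.
Since the $T_i$ span $\rN(X)\otimes\bQ$, the object~$F$ is numerically trivial.
So the Euler form vanishes on~$\cB$.

By~\cite[Theorem~4]{Or} the bundle
\begin{equation*}
F:=\cO(m)\oplus\cO(m+1)\oplus\cO(m+2)\oplus\cO(m+3)
\end{equation*}
is a generator of~$\Db(X)$ for any~$m$.
Therefore $G:=\pi(F)$ is a generator of~$\cB$.
By adjunction $\Hom^i(G,G)\cong\Hom^i(F,G)$, so there is a spectral sequence
\begin{equation*}
H^p(X,F^\vee\otimes\cH^q(G))\ \Rightarrow\ \Hom^{p+q}(G,G).
\end{equation*}
Take $m$ large and apply Corollary~\ref{corollary:projection}.
The terms with $q\ge0$ vanish.
For $q=-1$ the sheaf is supported in dimension at most two, so a nonzero term has $p\le2$.
For $q\le-2$ a nonzero term has $p\le3$.
In both cases $p+q\le1$.
Thus $G$ satisfies~\eqref{eq:amplitude}, and $\cB=0$ by Proposition~\ref{proposition:generator}.
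\end{proof}

\section{Separation of points}
\label{section:separation}

In this last section we check condition~\eqref{eq:separation}
under the assumptions of Theorems~\ref{theorem:main} and~\ref{theorem:stable}.
In both cases the point modules are classified by a morphism from~$X$ to a projective variety,
and we have to show that this morphism is generically injective.

\subsection{Descent of numerically tilting bundles}

The following statement holds in any dimension.

\begin{proposition}
\label{proposition:descent}
Let $T$ be a numerically tilting bundle on~$X$ and let $\varphi\colon X\to Y$ be a surjective morphism to a projective variety.
Assume that there is a vector bundle~$\cT$ on~$Y$ with an action of the algebra $A=\End(T)$
such that $\varphi^*\cT\cong T$ compatibly with the actions.
Then $\varphi$ is finite and birational.
\end{proposition}

\begin{proof}
Since $X$ is normal, we may replace $Y$ by its normalization.
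The projectors of~$T$ onto its summands give a decomposition $\cT=\bigoplus\cT_i$ with $\varphi^*\cT_i\cong T_i$.

Suppose that $\varphi$ contracts an integral curve.
Let $\nu\colon C\to X$ be its normalization, and let $\vartheta$ be a line bundle on~$C$ with $\chi(C,\vartheta)=0$.
The bundles $\nu^*T_i$ are trivial, so $\chi(T_i,\nu_*\vartheta)=0$ for all~$i$.
Hence $\nu_*\vartheta$ is numerically trivial.
This is impossible, since a nonzero sheaf has nonzero Hilbert polynomial.
Thus $\varphi$ is finite.

As $Y$ is normal and the characteristic is zero, the trace gives a splitting
$\varphi_*\cO_X\cong\cO_Y\oplus\cN$.
By the projection formula,
\begin{equation*}
\Ext^\bullet_X(T,T)\cong\Ext^\bullet_Y(\cT,\cT)\oplus H^\bullet(Y,\cT^\vee\otimes\cT\otimes\cN),
\end{equation*}
and the embedding of the first summand is~$\varphi^*$.
This embedding is surjective, because the left side equals~$A$ and $A$ acts on~$\cT$.
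So the second summand vanishes.
In particular,
\begin{equation}
\label{eq:n-vanishing}
\chi(Y,\cT_i^\vee\otimes\cT\otimes\cN)=0\qquad\text{for all $i$.}
\end{equation}

Let $\cO_Y(1)$ be ample and let $m\in\bZ$.
Write $[\varphi^*\cO_Y(-m)]=\sum c_i[T_i]$ in $\rN(X)\otimes\bQ$.
By adjunction the equality
\begin{equation}
\label{eq:numerical-descent}
\chi(Y,\mathcal F(m))=\sum\nolimits_i c_i\,\chi(Y,\cT_i^\vee\otimes\mathcal F)
\end{equation}
holds whenever $\mathcal F$ is the pushforward of a coherent sheaf on~$X$.
Such pushforwards span the rational Grothendieck group of coherent sheaves on~$Y$.
Indeed, an integral subvariety $Z\subset Y$ is the image of an integral subvariety $Z'\subset X$,
and $[\varphi_*\cO_{Z'}]$ is a positive multiple of $[\cO_Z]$ modulo classes with support of smaller dimension.
So~\eqref{eq:numerical-descent} holds for all coherent sheaves~$\mathcal F$ on~$Y$.

Taking $\mathcal F=\cT\otimes\cN$ and using~\eqref{eq:n-vanishing}, we see that this sheaf has zero Hilbert polynomial.
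Therefore $\cN=0$, and $\varphi$ has degree one.
\end{proof}

\subsection{Globally generated collections}

We first remove the first extensions by the standard procedure of universal extensions (cf.~\cite{HP}).

\begin{lemma}
\label{lemma:extension}
Under the assumptions of Theorem~\textup{\ref{theorem:main}} the subcategory $\langle E_1,\dots,E_n\rangle$
is generated by a globally generated numerically tilting bundle $T=T_1\oplus\dots\oplus T_n$ with $T_1=\cO_X$.
\end{lemma}

\begin{proof}
Put $T_{i,i}:=E_i$, and for $j>i$ define $T_{i,j}$ as the universal extension
\begin{equation}
\label{eq:extension}
0\to\Ext^1(T_{i,j-1},E_j)^\vee\otimes E_j\to T_{i,j}\to T_{i,j-1}\to0.
\end{equation}
By~\eqref{eq:main-hypothesis} we have $\Ext^{\ge2}(T_{i,j},E_l)=0$ for all~$l$.
By induction on~$j$ we also have $\Ext^1(T_{i,j},E_l)=0$ for $l\le j$:
for $l<j$ this follows from $\Ext^\bullet(E_j,E_l)=0$,
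and for $l=j$ from the universality of~\eqref{eq:extension} and the exceptionality of~$E_j$.

Put $T_i:=T_{i,n}$.
Each $T_i$ is an iterated extension of the~$E_l$, hence $\Ext^{>0}(T,T)=0$.
It involves $E_i$ once and otherwise only the $E_l$ with $l>i$.
So the $T_i$ generate the same admissible subcategory as the~$E_i$, and their classes span $\rN(X)\otimes\bQ$.
Finally, $H^1(X,E_j)=0$ implies that $T_1=\cO_X$ and that~\eqref{eq:extension} is exact on global sections.
Thus all $T_{i,j}$ are globally generated.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}}]
Let $T$ be the bundle of Lemma~\ref{lemma:extension}.
The surjection $H^0(X,T)\otimes\cO_X\to T$ defines a morphism~$\varphi$
from~$X$ to a Grassmannian of quotients of $H^0(X,T)$.
Let $Y$ be its image with the reduced structure, and let $\cT$ be the restriction to~$Y$ of the universal quotient bundle.
The kernel of $H^0(X,T)\to T|_x$ is an $A$-submodule for each~$x$.
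So the action of~$A$ on $H^0(X,T)\otimes\cO_Y$ descends to~$\cT$,
and $\varphi\colon X\to Y$ is finite and birational by Proposition~\ref{proposition:descent}.
In particular, $\varphi^{-1}(\varphi(x))=\{x\}$ for general~$x$.

Let $e\in A$ be the projector onto $T_1=\cO_X$ and let $s\in H^0(X,T)$ be the unit section of this summand.
Then $H^0(X,T)=\Hom(T_1,T)=A\cdot s$.
So the left $A$-module $T|_x$ is generated by~$s(x)$, and this vector spans $e\cdot T|_x$.

A morphism $M_y\to M_x$ is dual to a morphism of left $A$-modules $f\colon T|_x\to T|_y$.
Since $f$ commutes with~$e$, we have $f(s(x))=c\,s(y)$ for some $c\in\Bbbk$, and $c$ determines~$f$.
For $y=x$ this gives $\End_A(M_x)=\Bbbk$.
If $c\ne0$, then $c^{-1}f$ is compatible with the surjections from $H^0(X,T)$ onto $T|_x$ and~$T|_y$.
These two spaces have the same dimension, so $\varphi(y)=\varphi(x)$.
Thus~\eqref{eq:separation} holds for general~$x$, and Theorem~\ref{theorem:criterion} applies.
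\end{proof}

\subsection{Stable point modules}

We use the following result of King~\cite[Proposition~5.3]{Ki}.
For a finite-dimensional algebra~$A$ and an indivisible dimension vector,
the $\theta$-stable modules have a quasiprojective fine moduli space.
This means that every family of such modules is, up to a line bundle twist, the pullback of a universal family.

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:stable}}]
The matrix $\chi(E_i,E_j)$ is unitriangular and the collection has maximal length,
so the classes of the~$E_i$ form a basis of the lattice~$\rN(X)$.
Expressing $[\cO_X]$ in this basis, we see that the ranks of the~$E_i$ have no common divisor.
These ranks form the dimension vector of the point modules.

The family~$T^\vee$ thus defines a morphism~$\varphi$ from~$X$ to a fine moduli space of $\theta$-stable modules.
Let $Y$ be its image; it is a projective variety.
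Twisting the collection by a line bundle changes neither~$A$, nor the isomorphism classes of the point modules, nor fullness.
So we may assume that $T$ is the pullback of the dual of the universal family.
By Proposition~\ref{proposition:descent}, for general~$x$ we have $M_y\not\cong M_x$ for all $y\ne x$.
A nonzero morphism between $\theta$-stable modules is an isomorphism, hence~\eqref{eq:separation} holds.
We conclude by Theorem~\ref{theorem:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{corollary:graph}}]
For an $A$-module~$N$ let $N_i$ be its component corresponding to~$L_i$, and put
\begin{equation*}
\theta(N):=\sum_{\text{edges } i<j}(\dim N_i-\dim N_j).
\end{equation*}
All components of~$M_x$ are one-dimensional, so $\theta(M_x)=0$.
For an edge $i<j$ there is a morphism $L_i\to L_j$ that does not vanish at~$x$,
and it maps $(M_x)_j$ isomorphically onto $(M_x)_i$.
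Hence for a submodule $N\subset M_x$ each term of the sum is nonnegative.
If $0\ne N\ne M_x$, then by connectedness some edge has $N_i\ne0$ at one end and $N_j=0$ at the other,
so $\theta(N)>0$.
Thus all point modules are $\theta$-stable, and Theorem~\ref{theorem:stable} applies.
\end{proof}

\end{document}
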